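# Stratified Negation in RDF Rules: An Exact Criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chain stratification, introduced by Küchenmeister, Ivliev, Arndt and Krötzsch, is a decidable sufficient condition for existential rules with negation to derive a unique, lean and justified result. We strengthen this theorem and determine how far it can be pushed. For arbitrary rules, we give a strictly weaker condition under which every database has exactly one such result, finite or infinite. For rules without blank nodes in their heads, we give a condition that is necessary and sufficient: a ruleset has exactly one stable model on every database, whatever filters are attached to its rules, if and only if it has no *loop* through negation. Deciding this is PSpace-complete for RDF rules and ExpSpace-complete for unbounded arity, and the lower bounds already hold for chain stratification. The exact question becomes undecidable if filters are disregarded or blank nodes are admitted.

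## 1 Introduction

Rule languages for RDF, such as N3 and SHACL Rules, combine negation as failure with blank nodes in rule heads. Logically, they are existential rules with negation over one ternary predicate. Applying such rules can go wrong in two ways. A rule may fire although its negated premise is derived later, or it may create a blank node that later turns out to be redundant.

Stratification conditions exclude these failures before any data is seen. Magka et al. [10] replaced the classical predicate dependencies [1] by reliances between rules, and Krötzsch [8] added restraints to deal with redundant nodes. The most general condition of this kind that we know is the *chain stratification* of Küchenmeister et al. [9]. It follows derivations over several steps, it is decidable, and it yields a precedence on rules that leads to a unique result. Two problems remain.

**Problem 1: Ordering rules is not enough.** Consider the following rules, with constants $a$ and $b$:

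$$p(x)\land\neg q(x)\to\exists y.\,s(x,y)\qquad(1)$$
$$s(a,y)\to q(b)\qquad(2)$$

On $\{p(a),p(b)\}$, one should apply (1) to $a$, then apply (2), and stop. But no precedence on rules prevents us from starting with (1) for $b$. The same difficulty arises for the next two rules, which accept an argument unless an accepted argument attacks it:

$$\mathit{att}(x,y)\land \mathit{in}(x)\to \mathit{out}(y)\qquad(3)$$
$$\mathit{arg}(y)\land\neg \mathit{out}(y)\to \mathit{in}(y)\qquad(4)$$

They are harmless on acyclic attack graphs, although the correct order of applications depends on the data.

**Problem 2: All these conditions are only sufficient.** One would like to know when the sequence of generalisations ends. We cannot hope to recognise all well-behaved rulesets, since this is undecidable (Theorem 14). However, the conditions above share a property: they remain true if rule bodies are extended by tests that the analysis does not inspect, such as filters and built-ins. We call a ruleset *robust* if it has a unique result on all data under all such tests. Robustness is the limit for every analysis of this kind, and the question is whether it can be decided.

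**Our solution.** Section 3 orders individual rule applications instead of rules. The resulting *trigger stratification* strictly generalises chain stratification and has a stronger consequence. A justified, non-redundant result always exists, it is unique among all chases, and it is a core even when infinite (Theorems 8 and 9).

Section 4 solves Problem 2 for existential-free rules, where robustness is equivalent to the absence of *loops* (Theorem 11). With existential rules, robustness is undecidable. Section 5 determines the complexity of both conditions. Section 6 adds integrity constraints, which covers rules (3)–(4) and the RDFS example of [9].

Asking for good behaviour of all variants of a program goes back to the structural totality of Papadimitriou and Yannakakis [11], extended to constraints by Ross [13]. Their variants may change the arguments of atoms, whereas ours only switch off rule instances. The combinatorial core of Theorem 11 is Richard's theorem on conjunctive Boolean networks [12], which continues work of Shih and Dong [14]. Trinh et al. [17] have applied Boolean network theory to the ground dependency graphs of logic programs. We add a reduction from arbitrary programs to conjunctive networks, a converse, and a decision procedure that is independent of the data. All proofs are in the appendix.

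## 2 Preliminaries

**Rules.** A *rule* has the form $B^+\land\neg B^-\to\exists\vec z.\,H$ and contains no nulls. Every universal variable occurs in $B^+$, and every variable of $\vec z$ occurs in $H$. A *ruleset* $\mathcal R$ is a finite set of rules. *RDF rules* use a single ternary predicate $t$. *Facts* are atoms over constants and nulls, and a *database* is a finite set of null-free facts.

We assume that a head with existential variables is a single *piece*, that is, its atoms all contain existential variables and are connected through them. Every ruleset has a logically equivalent form of this kind. Chain-stratified rulesets already have it, up to redundant atoms and rules (Lemma 20).

**Triggers.** A *trigger* $m$ is a rule with an assignment of terms to its variables. The existential variables receive distinct nulls that are not used for universal variables. These are the *own nulls* of $m$. We write $B(m)$, $N(m)$ and $H(m)$ for the instantiated positive body, negative body and head. An *image* of $H(m)$ is obtained by replacing the own nulls by arbitrary terms.

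The trigger *matches* a set of facts $K$ if $B(m)\subseteq K$ and $N(m)\cap K=\varnothing$. It is *active* in $K$ if, in addition, $K$ contains no image of $H(m)$. It is *applicable* if it is active and its own nulls do not occur in $K$. Applying it yields $K\cup H(m)$.

**The chase.** A *chase* of a database $I$ is a finite or infinite sequence of trigger applications, starting from $I$, whose union has no active trigger. This union is its *result*.

**Definition 1.** A *blocker* of $m$ is a set $\{a\}$ with $a\in N(m)$, or an image of $H(m)$ in which some own null of $m$ does not occur. The trigger is *blocked* in $K$ if $K$ contains one of its blockers. A chase is *clean* if none of its applied triggers is blocked in its result. The result is then a *clean model* of $I$.

Blockers of the second kind are the *alternative matches* of [8]. Thus "clean" means "generating and free of alternative matches" in the terminology of [9].

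Two existential triggers are *twins* if their instantiated heads $\exists\vec z.\,H$ agree up to renaming $\vec z$. We fix names for nulls in advance, so that twins have the same head and the same own nulls, while non-twins have disjoint own nulls. Triggers that use these names are *canonical*. Every chase is isomorphic to one with canonical triggers (Appendix A), and we consider only such chases.

Let $\mathrm{cl}_M(I)$ be the least superset of $I$ that contains $H(m)$ whenever it contains $B(m)$, for all canonical triggers $m$ that are not blocked in $M$.

**Lemma 2.** *A set $M$ is a clean model of $I$ if and only if $M=\mathrm{cl}_M(I)$. Every endomorphism of a clean model that fixes the constants is an automorphism.*

Without existential variables, clean models are therefore the stable models [6]. Treating alternative matches like negation is an idea of Krötzsch [8]. The second statement is known for finite models and for negation-free rules [7, 8].

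**Definition 3.** A ruleset is *categorical* if every database has exactly one clean model, up to isomorphism. To *guard* a rule is to add to its positive body an atom with a fresh predicate and all universal variables of the rule. A ruleset is *robust* if it is categorical whenever any subset of its rules, possibly empty, is guarded.

Databases may contain guard facts, so a guard is an arbitrary test on the values from the input.

**Chain stratification.** We restate the notions of [9] in terms of triggers.

- $\rho'\prec^-\rho$ holds if an application of $\rho'$ can turn a match of $\rho$ into a non-match.
- $\rho'\prec^\square\rho$ (*$\rho'$ restrains $\rho$*) holds if there are sets $K\subseteq K'$, obtained by applying a trigger $m$ of $\rho$ and a trigger $m'$ of $\rho'$ respectively, such that $K'$ contains an alternative match for $m$ that meets $H(m')$.

For triggers $m_1,\dots,m_n$ with disjoint own nulls, put

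$$D_i=\bigcup_{j\le i}B(m_j)\cup\bigcup_{j<i}H(m_j),\qquad E_i=D_i\cup\bigl(B(m_{i+1})\setminus H(m_i)\bigr).$$

The triggers form a *chain* if three conditions hold for all $i<n$: the trigger $m_i$, without its negative body, is applicable to $E_i$; the trigger $m_{i+1}$ is active in $E_i\cup H(m_i)$; and $B(m_{i+1})\not\subseteq E_i$. The *chain rule* $\rho_c$ is $D_n\to H(m_n)$, with the values of variables read as variables again.

We write $\rho'\prec_c\rho$ if some chain starts with a trigger of $\rho'$ and has $\rho_c\prec^-\rho$ or $\rho_c\prec^\square\rho$. A ruleset is *chain-stratified* if $\prec_c$ is acyclic. A chase *respects* $\prec_c$ if it never applies a rule while a preceding rule has an active trigger. The main theorem of [9] says that, for chain-stratified rulesets, such chases are clean and have isomorphic results, which are cores if finite.

**Remark 4.** The July 2026 version of [9] also requires the match in $\prec^-$ to be unsatisfied. Then $\{a\land\neg c\to b,\ b\to c\}$ is chain-stratified, although $\{a\}$ has no clean model. We drop this requirement, as in [10]. The variant "under constraints" of [9] accepts this ruleset even after the repair, because it closes a chain under the Datalog rules before extending it. We therefore do not compare with that variant, and treat constraints separately in Section 6.

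## 3 Threats: From Rules to Triggers

A trigger should wait if another active trigger can start a derivation that blocks it. We adapt chains to express this for individual triggers.

**Definition 5.** A trigger $m_1$ *threatens* a trigger $m$ if there are triggers $m_2,\dots,m_n$ (with $n\ge1$) and sets of facts $K_1\subseteq\dots\subseteq K_n$ with $B(m)\subseteq K_1$, such that:

- **(T1)** Each $m_i$ is applicable to $K_i$, and $N(m_i)\cap K_n=\varnothing$.
- **(T2)** For $i<n$, we have $B(m_{i+1})\subseteq K_i\cup H(m_i)\subseteq K_{i+1}$ and $B(m_{i+1})\not\subseteq K_i$.
- **(T3)** The trigger $m$ is blocked in $K_n\cup H(m_n)$, but not in $K_n$.
- **(T4)** If $m$ is existential, then one of the following holds:
  - (a) $H(m)\subseteq K_n$;
  - (b) $m$ and $m_n$ have the same head and the same own nulls;
  - (c) the own nulls of $m$ do not occur in $K_n\cup H(m_n)$, and $m$ and $m_n$ are not twins.

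The triggers here need not be canonical. Condition (T4) prevents a trigger from being threatened by a mere renaming of itself. The second half of (T1) corresponds to the negation awareness of [9].

**Definition 6.** The *shape* of a trigger consists of its rule and the equalities that hold among the values of its universal variables and the constants of $\mathcal R$. The *shape graph* has an edge from the shape of $m_1$ to the shape of $m$ whenever $m_1$ threatens $m$. A ruleset is *trigger-stratified* if this finite graph is acyclic. A trigger that is active in $K$ is *safe* in $K$ if no trigger active in $K$ threatens it.

**Example 7 (Problem 1, rules (1)–(2)).** Only triggers of (1) have blockers. An alternative match could only be supplied by a twin, which (T1) and (T4) exclude. So every threat ends with (2) and is directed at (1) with $x=b$. It starts with (2), or with (1) for $x=a$. Hence the ruleset is trigger-stratified.

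**Theorem 8.** *Let $\mathcal R$ be trigger-stratified and let $I$ be a database.*

1. *$I$ has exactly one clean model $M$, up to isomorphism. It is a core, whether finite or infinite.*
2. *If some trigger is active, then some trigger is safe. Every chase of $I$ that applies only safe triggers is clean and has result $M$. If $M$ is finite, then every maximal sequence of safe applications is such a chase.*
3. *$\mathcal R$ is robust.*

The proof traces any blocking of a safe trigger back to a threat. Existence also holds when an early stratum never runs out of active triggers, in which case no chase need respect a rule precedence. To find a safe trigger, it suffices to compare shapes in a precomputed topological order.

**Theorem 9.** *Every chain-stratified ruleset is trigger-stratified, and every chase that respects $\prec_c$ applies only safe triggers. Rules (1)–(2) are trigger-stratified but not chain-stratified.*

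Theorems 8 and 9 together contain the main theorem of [9].

## 4 Loops: An Exact Criterion

We now consider existential-free rulesets. A cycle of threats is not necessarily harmful, since its parts may need incompatible side conditions. We therefore ask for one three-valued interpretation that supports the whole cycle.

**Definition 10.** A *loop* consists of triggers $m_1,\dots,m_k$ (with $k\ge 1$), facts $a_i\in H(m_i)$, and disjoint finite sets of facts $T$ and $L$, such that for all $i$ modulo $k$:

1. Exactly one body literal of $m_i$ has its atom in $L$, and this atom is $a_{i-1}$. This literal is the *link* of $m_i$.
2. All other positive body atoms of $m_i$ are in $T$, and no negative body atom is in $T$.

In addition, at least one link must be negative. A ruleset is *loop-free* if it has no loop.

Read $T$ as true, $L$ as open, and all other facts as false. Each trigger of a loop then derives $a_i$ from $a_{i-1}$ alone, or from $\neg a_{i-1}$ alone.

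**Theorem 11.** *An existential-free ruleset is robust if and only if it is loop-free.*

For one direction, we use guards to isolate a shortest cycle, which has zero or two stable models. For the other, we take a smallest ground program whose number of stable models is not one. It has one rule per atom and no positive recursion, and a counting argument shows that each of its rules has exactly one open literal.

**Corollary 12.** *The loop-free rulesets form the largest class of existential-free, categorical rulesets that is closed under guarding. This class strictly contains the existential-free trigger-stratified rulesets.*

Maximality is immediate from Theorem 11, and the inclusion follows from Theorem 8(3). Strictness is shown by the next example, adapted from [12, Example 1].

**Example 13.** For $i$ modulo 3, take the rules $\neg v_i\to u_i$ and $u_{i+1}\land\neg u_{i+2}\to v_i$. The trigger for $u_{i+1}$ threatens the trigger for $u_i$, so no trigger is safe on the empty database.

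A loop that passes through $u_i$ also passes through $v_i$, and hence through a second $u$-atom. So it passes through $u_i$ and $u_{i+1}$ for some $i$. The rule for $v_i$ then requires $u_{i+2}\notin T$, while the rule for $v_{i+1}$ requires $u_{i+2}\in T$. The ruleset is therefore loop-free.

Neither restriction in Theorem 11 can be removed if the criterion is to remain decidable.

**Theorem 14.** *It is undecidable (a) whether an existential-free ruleset is categorical, and (b) whether an arbitrary ruleset is robust.*

## 5 The Complexity of Stratification

Threats and loops can be arbitrarily long, but they can be checked while remembering only a few terms at a time. This is the idea behind the chain labels of [9] and the automata for Datalog containment of [2].

**Theorem 15.** *Loop-freeness and trigger stratification are decidable in* ExpSpace. *Both are in* PSpace *if predicate arities and the number of atoms in existential heads are bounded.*

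These bounds cannot be improved by choosing a different condition at least as general as chain stratification.

**Theorem 16.** *Let $\mathcal C$ be a class of existential-free, categorical rulesets that contains all existential-free chain-stratified rulesets. Membership in $\mathcal C$ is* ExpSpace*-hard, and it is* PSpace*-hard for RDF rules.*

Hence loop-freeness and trigger stratification are ExpSpace-complete, and PSpace-complete for RDF rules without blank nodes in heads. For existential-free rules, the exact criterion is no harder to decide than chain stratification.

## 6 Adding Constraints

Let $\Gamma$ be a class of finite sets of facts, called *violations*. We assume that $\Gamma$ ignores guard facts and is closed under homomorphisms that fix the constants of $\mathcal R$. The *envelope* of a database is its closure under all canonical triggers, with blockers ignored.

A database is *admissible* if its envelope contains no violation. A threat is admissible if $K_n\cup H(m_n)$ contains no violation. A loop is admissible if $\bigcup_i (B(m_i)\cup H(m_i))$ contains no violation.

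**Theorem 17.** *Theorems 8 and 11 remain true if databases, threats and loops are all restricted to admissible ones. If $\Gamma$ is given by a sentence of monadic second-order logic, then the restricted versions of trigger stratification and loop-freeness are decidable.*

**Example 18 (Problem 1, rules (3)–(4)).** Let the violations be the sets with an $\mathit{att}$-cycle. The links of a loop alternate between $\mathit{in}$ and $\mathit{out}$, and so trace a closed $\mathit{att}$-walk. There is thus no admissible loop. Every database with an acyclic attack relation has exactly one stable model, although no order on rules or shapes is guaranteed to find it.

**Example 19.** The RDFS example of [9] consists of the following rules, where $\mathit{spo}$ stands for `rdfs:subPropertyOf`:

$$t(c,\mathit{participant},p)\to t(p,\mathit{type},\mathit{Student})$$
$$t(c,\mathit{teacher},p)\land\neg t(p,\mathit{type},\mathit{Student})\to t(c,\mathit{examiner},p)$$
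$$t(p,\mathit{spo},q)\land t(q,\mathit{spo},r)\to t(p,\mathit{spo},r)$$
$$t(p,\mathit{spo},q)\land t(x,p,y)\to t(x,q,y)$$

A violation is an $\mathit{spo}$-path from $\mathit{examiner}$ to $\mathit{participant}$, $\mathit{spo}$ or $\mathit{type}$.

Follow an admissible loop from a trigger of the second rule. We claim that the property of each $a_i$ is reachable from $\mathit{examiner}$ by a possibly empty $\mathit{spo}$-path. If this holds for $a_i$, then its property is none of the three forbidden ones. The next link is therefore the $\mathit{teacher}$ atom of the second rule or the atom $t(x,p,y)$ of the fourth, and both preserve the claim. No link is ever negative, so there is no admissible loop.

## 7 Conclusion

We weakened the hypothesis of the chain stratification theorem and strengthened its conclusion. For existential-free rules we obtained the most general robust criterion and its exact complexity. With existential rules, our condition is only sufficient, as every decidable condition for robustness must be.

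We leave three questions open:

1. Can the stable model of a loop-free ruleset be computed in time polynomial in the data? Example 13 shows that safe applications do not suffice.
2. Where between PSpace and ExpSpace does trigger stratification lie for RDF rules with unbounded existential heads?
3. Is there a natural decidable condition for existential rules that generalises trigger stratification and specialises to loop-freeness?

## A Proofs for Section 2

Canonical nulls are chosen in rounds. Each round treats the twin classes, not yet treated, whose non-own terms are constants or nulls from earlier rounds. For each such class it fixes one head with new own nulls.

Call $K$ *regular* if $H(m)\subseteq K$ whenever an own null of a canonical trigger $m$ occurs in $K$. Databases are regular. Regularity is preserved by unions, and by adding $H(m)$ for a canonical $m$ with $B(m)\subseteq K$. We use the following observation throughout.

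**(∗)** *Let $K$ be regular and let $m$ be canonical with $B(m)\subseteq K$. Then $m$ is active in $K$ if and only if it is not blocked in $K$ and $H(m)\not\subseteq K$. In this case it is applicable.*

The forward direction is immediate. Conversely, if $H(m)\not\subseteq K$, then no own null of $m$ occurs in $K$, so any image of $H(m)$ in $K$ would be a blocker.

By (∗), the nulls of any chase can be renamed, step by step, to canonical ones. A *run* is a possibly transfinite sequence of applications of canonical triggers that starts from a regular set and takes unions at limits.

**Proof of Lemma 2.** Let $M$ be a clean model. Induction along its chase gives $M\subseteq\mathrm{cl}_M(I)$. Since $M$ has no active trigger, (∗) gives the reverse inclusion.

Conversely, let $M=\mathrm{cl}_M(I)$, and let $J$ be regular with $I\subseteq J\subseteq M$. Enumerate the canonical triggers that are not blocked in $M$, each infinitely often. Starting from $J$, apply each one when its body is present and its head is not. This is allowed by (∗). The stages stay within $M$ and their union is closed, so we obtain:

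**(∗∗)** *There is a run of length at most $\omega$ from $J$ to $M$ that uses only triggers not blocked in $M$.*

By (∗), $M$ has no active trigger. For $J=I$, this run is therefore a clean chase.

Now let $h$ be an endomorphism of a clean model $M$. We claim that, for each $j$, some positive power of $h$ fixes all nulls created in the first $j$ steps. Suppose that $g=h^k$ fixes those of the first $j-1$ steps, and that step $j$ applies $m$. Then $g(H(m))\subseteq M$ is an image of $H(m)$. It is not a blocker, so $g$ permutes the own nulls of $m$, and a power of $g$ fixes them. This proves the claim.

Thus every term is periodic under $h$, and $h$ is bijective. For each fact $a\in M$ there is a $k\geq1$ with $h^k(a)=a$, so $h^{-1}(a)=h^{k-1}(a)\in M$. ∎

The next lemma justifies our assumption on heads. Triggers and restraints are defined for arbitrary heads as in Section 2.

**Lemma 20.** *Let $\rho$ be a rule that has an active trigger in some set and does not restrain itself. If its head has an existential piece $\psi$, then every other piece is an atom of its positive body.*

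*Proof.* Let $m$ assign distinct new constants to the universal variables. Since $m$ maps homomorphically to every trigger of $\rho$, it is active in $B(m)$. Suppose that $\psi'$ is another piece and is not a positive body atom. Let $K$ consist of $B(m)$ and a copy of $\psi$ with new constants for its existential variables. Then $m$ matches $K$.

If $m$ is active in $K$, apply it. Sending $\psi$ to its copy, and keeping the other pieces, gives an alternative match.

Otherwise $\psi'$ maps into $K$. It must be existential, since it is not a body atom. Apply $m$ to $B(m)$. Now $\psi'$ maps into $B(m)$ together with the new instance of $\psi$, which again gives an alternative match. In both cases $\rho$ restrains itself. ∎

A self-restraining rule $\rho$ has $\rho\prec_c\rho$, by a chain of length one. So the lemma applies to every rule of a chain-stratified ruleset that is ever active. Deleting never-active rules, and head atoms that repeat positive body atoms, changes no chase and adds no pair to $\prec_c$.

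## B Proofs for Section 3

**Lemma 21.** *Let $(J_\alpha)$ be a run, and let $m$ be canonical with $B(m)\subseteq J_0$. Suppose that $m$ is blocked in $J_{\lambda+1}$ but not in $J_\lambda$, and that no trigger applied before step $\lambda$ is blocked in $J_\lambda$. Then $m$ is threatened by a trigger that is active in $J_0$.*

*Proof.* Start with the trigger applied at step $\lambda$. As long as the body of the current trigger is not contained in $J_0$, move to the trigger whose application completed this body. Step numbers decrease, so the process ends.

Number the triggers found as $m_1,\dots,m_n$ in order of application, and let $K_i$ be the stage to which $m_i$ was applied. Then $K_n=J_\lambda$, and (T1)–(T3) hold by construction. The trigger $m_1$ has its body in $J_0$ and is active in $K_1\supseteq J_0$, so it is active in $J_0$.

For (T4), suppose that $H(m)\not\subseteq K_n$. By regularity, the own nulls of $m$ do not occur in $K_n$. If $m$ and $m_n$ are twins, then (b) holds. Otherwise their own nulls are disjoint. All other terms of $H(m_n)$ are constants or occur in $K_n$, so (c) holds. ∎

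**Proof of Theorem 8.** If there are active triggers, choose one whose shape has no predecessor among the shapes of active triggers. It is safe. Now consider any run from $I$ that applies only safe triggers.

*Claim A: No applied trigger is ever blocked.* Blockers are finite. If the claim fails, there is thus a least $\lambda$ such that a trigger $m$, applied at some step $\alpha\le\lambda$, is blocked in $J_{\lambda+1}$. No trigger applied up to step $\lambda$ is blocked in $J_\lambda$. Lemma 21, for the run starting at $J_\alpha$, shows that $m$ was not safe.

*Claim B: Every stage is contained in every clean model $M'$ of $I$.* We use transfinite induction. Let $m$ be safe in a stage $J\subseteq M'$. If $m$ is not blocked in $M'$, then $H(m)\subseteq M'$ by Lemma 2. Otherwise take the run from $J$ to $M'$ given by (∗∗). Since $m$ is not blocked in $J$, some step of this run is the first to block it. Lemma 21 then contradicts safety.

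Continue the run until no trigger is active, and let $M$ be the final stage. Claim A gives $M\subseteq\mathrm{cl}_M(I)$, and (∗) gives the reverse inclusion. So $M$ is a clean model, and a core, by Lemma 2.

If $M'$ is any clean model, then $M\subseteq M'$ by Claim B. Every trigger that is not blocked in $M'$ is then not blocked in $M$, so

$$M'=\mathrm{cl}_{M'}(I)\subseteq\mathrm{cl}_M(I)=M.$$

This proves (1). Part (2) follows from Claims A and B, since each application adds a fact of $M$.

For (3), deleting the guard facts from a threat of a guarded ruleset gives a threat of $\mathcal R$ between the same shapes. In particular, (T2) survives, because the new body fact of $m_{i+1}$ lies in $H(m_i)$. So every guarded version of $\mathcal R$ is trigger-stratified. ∎

**Proof of Theorem 9.** Let $\mathcal R$ be chain-stratified, so that no rule restrains itself. Suppose that $m_1$ threatens $m$, and let their rules be $\rho_1$ and $\rho$. We show $\rho_1\prec_c\rho$, which gives the first sentence of the theorem.

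By (T1) and (T2), the own nulls of the $m_i$ are disjoint, $E_i\subseteq K_i$, and $E_i\cup H(m_i)\subseteq K_{i+1}$. Hence $m_1,\dots,m_n$ is a chain. Applying its chain rule $\rho_c$ to $K_n$ adds $H(m_n)$.

Let $\beta$ be a blocker of $m$ in $K_n\cup H(m_n)$. It meets $H(m_n)$ by (T3). If $\beta$ consists of a negative body fact, then $\rho_c\prec^-\rho$. Otherwise $\beta$ is an alternative match. By (T3), $m$ is applicable to $B(m)$, which yields $K=B(m)\cup H(m)$. We distinguish the cases of (T4).

In case (a), the sets $K\subseteq K_n\cup H(m_n)$ witness $\rho_c\prec^\square\rho$.

In case (b), $m$ is applicable to $K_n$, and applying it creates $\beta$. So $\rho$ restrains itself, which is excluded.

In case (c), it suffices to show that $K_n\cup H(m)$ contains no image of $H(m_n)$. For then $\rho_c$ can be applied to this set, and $K\subseteq K_n\cup H(m)\cup H(m_n)$ witnesses $\rho_c\prec^\square\rho$.

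Suppose that $g(H(m_n))\subseteq K_n\cup H(m)$, and write $\beta=g'(H(m))$. Here $g$ moves only own nulls of $m_n$, and $g'$ moves only own nulls of $m$. Every fact of $H(m)$ contains an own null of $m$, and no fact of $H(m_n)$ does. Since $H(m_n)\not\subseteq K_n$, the trigger $m_n$ must be existential. We have

$$g'g(H(m_n))\subseteq K_n\cup H(m_n),\qquad gg'(H(m))\subseteq K_n\cup H(m).$$

Both triggers are applicable to $K_n$, and neither rule restrains itself. Hence $g'g$ permutes the own nulls of $m_n$, and $gg'$ permutes those of $m$. Both $g$ and $g'$ fix the terms of $K_n$, so they are bijections between the two sets of own nulls. As every head fact contains an own null, $g$ maps $H(m_n)$ injectively into $H(m)$, and $g'$ does the reverse. So $m$ and $m_n$ are twins, contrary to (c).

Finally, rules (1)–(2) are trigger-stratified by Example 7. On $\{p(a),p(b)\}$, apply (1) to $b$, then (1) to $a$, then (2). This chase respects every precedence and is not clean. By the above and Theorem 8, the ruleset is not chain-stratified. ∎

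## C Proofs for Section 4

Guarding creates no loops, since guard atoms do not occur in heads and so are never links. Theorem 11 therefore follows from the next two lemmas.

**Lemma 22.** *A loop-free existential-free ruleset is categorical.*

*Proof.* Suppose that the number of stable models of some database is not one. Ground the rules over the constants of the database and the ruleset, and split their heads into single atoms. This does not change the stable models.

Among the subsets of this finite ground program, choose a smallest one, $P$, whose number of stable models over some database $I$ is not one. Then $P\neq\varnothing$, and:

**(†)** *Every proper subset of $P$ has exactly one stable model over every database.*

*Step 1: Distinct rules of $P$ have distinct heads.* Suppose that $r_1\ne r_2$ both have head $a$.

Assume first that $P$ has no stable model over $I$. Let $M_i$ be the stable model of $P\setminus\{r_i\}$. It violates $r_i$, since otherwise it would be stable for $P$. Thus $a\notin M_i$, so $M_i$ is also stable for $P\setminus\{r_1,r_2\}$. By (†), $M_1=M_2$. But $M_1$ satisfies $r_2$ and $M_2$ does not.

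Assume next that $P$ has stable models $M\neq M'$. If both contain $a$, then both are stable for $P\setminus\{r_1\}$ over $I\cup\{a\}$. Otherwise at most one of them contains $a$, and one of $r_1,r_2$ is not needed to derive it there. Deleting that rule leaves both models stable. Either case contradicts (†).

*Step 2: Simplification.* Let $X$ be the set of heads of $P$. By (†), deleting any rule changes the set of stable models over $I$. This has three consequences:

- $X\cap I=\varnothing$, since a rule with its head in $I$ is redundant.
- Every body literal whose atom is outside $X$ is true in $I$, since otherwise its rule can never fire.
- The positive dependencies on $X$ are acyclic. Indeed, by Step 1, the atoms of a positive cycle could never be derived.

*Step 3: Translation to a cube.* Identify subsets of $X$ with vectors $x\in\{0,1\}^X$. Let $f_a(x)$ be the truth value in $I\cup x$ of the body of the rule for $a$, and put $s(x)=x\oplus f(x)$. A *face* with free set $Y\subseteq X$ is obtained by fixing the coordinates outside $Y$.

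Consider the rules with heads in $Y$, over the database $I$ extended by the atoms fixed to 1. Their stable models are exactly the sets $I\cup x$ with $x$ in the face and $s(x)|_Y=0$. Indeed, stable models satisfy these equations. Conversely, the true atoms of a solution can be derived in the order of the acyclic positive dependencies (cf. [5]).

So every proper face has exactly one point with $s(x)|_Y=0$, while the whole cube does not.

*Step 4: Counting.* The outcome of this step is due to Richard [12], and similar counting is used for unique sink orientations [16]. We include a short proof.

We claim that, on each proper face, every $v\in\{0,1\}^Y$ equals $s(x)|_Y$ for exactly one $x$. We use induction on the number of ones in $v$, for all faces at once. The case $v=0$ is Step 3. Let $v_a=1$. By induction, exactly two points of the face have $s(x)$ agreeing with $v$ on $Y\setminus\{a\}$, one with $x_a=0$ and one with $x_a=1$. Again by induction, exactly one of them has $s(x)_a=0$. The other is the required point.

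Let $n(v)$ be the number of points of the whole cube with $s(x)=v$. The claim, applied to the faces $x_a=0$ and $x_a=1$, gives

$$n(v)+n(v\oplus e_a)=2\qquad\text{for all } v \text{ and } a,$$

where $e_a$ is the unit vector at $a$. Since $n(0)\ne1$, every $n(v)$ is 0 or 2. Two distinct points with the same value of $s$ cannot lie in a common proper face, so they are complementary. Therefore $s(\bar x)=s(x)$, that is, $f(\bar x)=\overline{f(x)}$, for all $x$.

Each $f_a$ is thus true on exactly half of the cube. It is a conjunction of literals, so it consists of exactly one literal.

*Step 5: The loop.* Every rule of $P$ has exactly one body literal with its atom in $X$. Following these literals from head to body leads into a cycle. The cycle has a negative literal by Step 2. With $T=I$ and $L=X$, it is a loop. ∎

**Lemma 23.** *If an existential-free ruleset has a loop, then, after guarding all its rules, some database has zero or two stable models.*

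*Proof.* The facts $a_i$ form a closed walk with a negative link. Passing to a simple cycle through that link, we may assume that they are distinct. We may also assume $T\subseteq\bigcup_i B(m_i)$. Write $\ell(m)$ for the atom of the link of $m$. Distinct triggers of the loop have distinct atoms $\ell(m)$.

Heads may contain further facts, so we shorten the loop once more. Draw an edge $m\to m'$ between its triggers if $H(m)$ meets $(B(m')\cup N(m'))\setminus T$. Call the edge *negative* if $H(m)$ meets $N(m')$. Let $Z$ be a shortest cycle that contains a negative edge. Cut $Z$ at its negative edges into $p\ge1$ *segments*, and call the first trigger of each segment its *root*.

Any other edge between triggers of $Z$ closes a shorter cycle, which cannot contain a negative edge. Such an edge is therefore non-negative, and it leads to the same or an earlier trigger of the same segment. This gives two facts about the triggers of $Z$:

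- (i) $H(m)$ meets $N(m')$ exactly if $m'$ is a root and $m$ is its predecessor.
- (ii) If $m'$ is not a root, then $\ell(m')\in B(m')$. This fact lies in the head of the predecessor of $m'$. Otherwise it can only lie in the heads of $m'$ and of later triggers of its segment.

Let $J$ consist of $T$ and the positive bodies of the roots. A fact of $J\setminus T$ is the positive link of a root, and occurs in no other body literal of $Z$. So $J$ contains no negative body fact of $Z$, and no link of a non-root. Add to $J$ the guard facts for exactly the triggers of $Z$.

Every stable model of this database consists of its facts and of facts from heads in $Z$. By (i), only roots can be blocked in it. By (ii), a segment fires completely if its root is not blocked, and does not fire at all otherwise. By (i) again, a root is blocked exactly if the preceding segment fires.

The stable models thus correspond to the ways of selecting every second segment around $Z$. There are none if $p$ is odd, and two if $p$ is even. ∎

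**Proof of Theorem 14.** (a) Let $P_1,P_2$ be Datalog programs with common extensional predicates, disjoint intensional predicates, and nullary goals $g_1,g_2$. It is undecidable whether $P_2$ derives $g_2$ on every extensional database on which $P_1$ derives $g_1$ [15]. (Nullary goals are obtained by marking the answer tuple with an extensional predicate.)

Let $\mathit{go}$ be a new nullary predicate, and let $\mathcal R$ consist of:

- the rules of $P_2$;
- the rules of $P_1$, with $\mathit{go}$ added to each body;
- the rule $p(\vec x)\to \mathit{go}$ for each intensional predicate $p$ of $P_1$;
- the rule $\neg g_1\land\neg g_2\to \mathit{go}$.

Suppose that a database contains $\mathit{go}$ or an intensional fact of $P_1$, or that $P_2$ derives $g_2$ from it. Then the last rule has no effect, and there is exactly one stable model.

For any other database, a stable model must contain $\mathit{go}$, since otherwise it lacks $g_1$ and violates the last rule. Moreover, $\mathit{go}$ can first be derived only by the last rule. So there is one stable model if $P_1$ does not derive $g_1$, and none if it does. Deleting intensional facts of $P_2$ from such a database does not help $P_2$ to derive $g_2$. Hence $\mathcal R$ is categorical exactly if the containment holds.

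(b) Given a Turing machine, take the rules

$$\neg\mathit{goal}\to\exists x.\,\mathit{zero}(x),\qquad \mathit{zero}(x)\to\mathit{num}(x),$$
$$\mathit{num}(x)\to\exists y.\,\mathit{succ}(x,y),\qquad \mathit{succ}(x,y)\to\mathit{num}(y).$$

Add the usual Datalog simulation of the machine on the grid of pairs of numbers, which derives $\mathit{goal}$ if the machine halts. Its bodies are connected and contain neither constants nor nullary atoms. Its heads do not use $\mathit{zero}$, $\mathit{num}$ or $\mathit{succ}$.

If the machine halts, the empty database has no clean model. The first rule must be applied, and is then blocked.

Suppose that it does not halt. Fix any guarding and any database $I$. Without the first rule there are no threats, because only twins can supply blockers. By Theorem 8, the remaining rules have a unique clean model $M_0$ over $I$. They also have a unique clean model $M_1$ over $\{\mathit{zero}(\nu)\}$, where $\nu$ is the null of the first rule, treated as a constant. We have $\mathit{goal}\notin M_1$.

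Since bodies are connected, the two parts never interact. The only clean model of $I$ is therefore $M_0\cup M_1$ if the trigger of the first rule is active in $M_0$, and $M_0$ otherwise. So the ruleset is robust exactly if the machine does not halt. ∎

## D Proofs for Sections 5 and 6

**Proof of Theorem 15.** We give nondeterministic algorithms and then apply Savitch's theorem.

We cover a loop or threat by *windows* $W_1,W_2,\dots$. These are sets of at most $w$ terms that include the constants of $\mathcal R$, where $w$ is polynomial in the size of $\mathcal R$. To *decouple* it, give a term a new name whenever it re-enters a window after an absence. The map $h$ back to the old names is injective on each $W_i\cup W_{i+1}$.

After decoupling, each term occupies an interval of windows. A fact over both $W_i$ and $W_j$ is then over all windows in between. Such a structure can be guessed window by window with $2w$ reusable names.

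*Loops.* Let $W_i$ contain the terms of $m_i$ and of $a_k$. Colour each fact over $W_i$ with $T$, $L$ or "neither". Decoupling, with colours pulled back along $h$, again gives a loop.

The algorithm guesses $a_k$. It then repeatedly guesses $m_i$, $a_i$, and a colouring for $W_i$ that agrees with the previous one on their common facts. It checks Definition 10 for $m_i$, and may accept when $a_i=a_k$ and a negative link has been seen. By the interval property, the colourings of an accepting computation combine into sets $T$ and $L$ of a loop. A colouring has exponential size, and polynomial size for bounded arity.

*Threats.* Let $W_i$ contain the terms of $m$ and $m_i$, and those of $m_{i+1}$ if $i<n$. Let $W_n$ also contain the terms of a blocker as in (T3). Let $F_i$ be the set of facts of $K_i$ over $W_i$. We may shrink the sets $K_i$ to

$$K_1=F_1,\qquad K_{i+1}=K_i\cup H(m_i)\cup F_{i+1},$$

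since all facts whose presence is required are kept.

Decoupling preserves the threat and its two shapes. Requirements that facts be present concern a single window, as does the twin condition. Requirements that facts, nulls or images be absent are inherited, because $h$ maps the new $K_i$ into the old one. Finally, $h$ maps blockers of $m$ to blockers of $m$, since the own nulls of $m$ lie in all windows and so have only one preimage each.

The *type* of $K_i$ is the set of all pairs $(Q,\sigma)$ such that:

- $Q$ is a subset of an existential head, or a single atom with distinct variables;
- $\sigma$ is a partial map from the variables of $Q$ to $W_i$;
- $\sigma$ extends to a homomorphism $Q\to K_i$ that sends all other variables outside $W_i$.

The type determines which facts over $W_i$ lie in $K_i$, and which terms of $W_i$ occur in it. It also determines whether $m_i$ is active and whether $m$ is blocked.

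The type can be updated when we add a set $F$ of facts over the same or the next window. A homomorphism into the union splits $Q$ into a part mapped into $F$ and a part mapped into the old set. Shared variables are sent to the old window. Terms of the old set that are outside the old window are also outside the new one. It therefore suffices to enumerate the splittings and the partial maps into the two windows.

The algorithm guesses the triggers and the sets $F_i$ in order. It stores $m$, the current triggers, the type, and those facts of $\bigcup_{j\le i}N(m_j)$ that are over $W_i$. It checks the negative body of each new trigger against the type. It checks each fact added to the sets $K_i$ against the stored negative facts. By the interval property, this verifies $N(m_j)\cap K_n=\varnothing$. The remaining conditions are read off the type and the current window.

There are exponentially many pairs $(Q,\sigma)$, and polynomially many under the stated bounds. Shapes have polynomial size, so a cycle in the shape graph can be guessed edge by edge. ∎

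**Proof of Theorem 16.** An instance of *corridor tiling* consists of a set of tiles, relations $\mathit{Hor}$ and $\mathit{Ver}$ on it, tiles $t_0$ and $t_f$, and a width $w$. It asks for a tiling with $w$ columns and any number of rows that respects both relations, with $t_0$ in its first cell and $t_f$ in its last. The problem is PSpace-complete for unary $w$, and ExpSpace-complete for $w=2^n$ with unary $n$ [4].

Let $\mathit{ok}(x,p,t')$ abbreviate $\bigwedge_{(u,t')\notin \mathit{Ver}}\neg s(x,p,u)$, and let $o$ be a constant. We use the following rules, for tiles $t,t'$ and positions $p<w-1$:

$$\begin{aligned}
&\text{start:} && s(y,0,t_0)\land\neg\mathit{goal}\to c(o,y,0,t_0)\\
&\text{right:} && c(x,y,p,t)\land s(y,p{+}1,t')\land \mathit{ok}(x,p{+}1,t')\to c(x,y,p{+}1,t')\quad\text{if }(t,t')\in\mathit{Hor}\\
&\text{up:} && c(x,y,w{-}1,t)\land s(z,0,t')\land \mathit{ok}(y,0,t')\to c(y,z,0,t')\\
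&\text{finish:} && c(x,y,w{-}1,t_f)\to\mathit{goal}
\end{aligned}$$

For $w=2^n$, a position is a tuple of $n$ bits. Successors are then described by the $n$ patterns $\vec u\,01\cdots1\mapsto\vec u\,10\cdots0$ with variables $\vec u$.

For unary $w$, we obtain RDF rules by writing $c(x,y,p,t)$ as the triple $(x,c_{p,t},y)$, $s(y,p,t)$ as $(y,s_{p,t},y)$, and $\mathit{goal}$ as $(g,g,g)$. The distinct constants in the middle position act as predicates. Both rulesets have polynomial size.

Suppose that a tiling exists. Describe it by $s$-facts, using a new constant for each row. Then $\mathit{goal}$ is derivable exactly if *start* is not blocked. This database has no stable model, so the ruleset is not in $\mathcal C$.

Conversely, suppose that the ruleset is not chain-stratified. There are no restraints, and $\mathit{goal}$ is the only negated atom that a rule can derive. So there is a chain from *start* to *finish*. The $c$-atom in the body of each later trigger is the head of its predecessor. These atoms therefore list tiles row by row, from $t_0$ to $t_f$, and respect $\mathit{Hor}$.

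Whenever a tile $t$ is listed at position $p$ of a row $y$, the fact $s(y,p,t)$ occurs in a positive body. It belongs to all later sets $E_i$. The trigger that lists the tile above it is active, so its $\mathit{ok}$ condition enforces $\mathit{Ver}$. Thus a tiling exists.

Hence the ruleset is in $\mathcal C$ exactly if there is no tiling. Both complexity classes are closed under complement. ∎

**Proof of Theorem 17.** Let $I$ be admissible. In the proof of Theorem 8, Lemma 21 is only applied to runs inside the envelope of $I$. It therefore yields admissible threats.

In Lemma 22, we may start from the ground rules whose positive bodies lie in the envelope. This leaves the stable models unchanged and makes the resulting loop admissible. In Lemma 23, the envelope of the constructed database consists of guard facts and facts of $\bigcup_i(B(m_i)\cup H(m_i))$. So an admissible loop gives an admissible database.

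For decidability, note that shrinking and decoupling preserve admissibility, since the new facts map homomorphically to the old ones. For a given ruleset, the accepting computations in the proof of Theorem 15 form an effectively given regular language of words over a finite alphabet.

The facts of the decoupled loop or threat are definable in such a word in monadic second-order logic. Indeed, a term is a name together with a maximal interval of windows that contain it. The sentence for $\Gamma$ thus translates into a sentence about words. By the Büchi–Elgot–Trakhtenbrot theorem, such sentences effectively define regular languages (see [3]).

The computations that describe admissible loops, or admissible threats between two given shapes, therefore form a regular language, whose emptiness is decidable. ∎
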